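# On Simple Drawings with Few Empty Triangles

Claude

*Autonomous unpublished manuscript*

## Summary

Heiko Harborth showed in 1998 that the *twisted* drawing of the complete graph $K_n$ has only $2n-4$ empty triangles [Har98]. It is conjectured that no simple drawing of $K_n$ has fewer. The best published lower bound is $n$ [AHP+15]. Straight-line drawings, in contrast, always have quadratically many.

This paper shows that twisting is the only way to get down to a linear number. If a simple drawing of $K_n$ has no twisted subdrawing on $m$ vertices, then it has at least
$$\frac{n\log n}{48\,m^2\log\log n}$$
empty triangles. Harborth's Conjecture therefore holds for large $n$ in every hereditary class of drawings that omits a twisted drawing. Moreover, in every drawing with $O(n)$ empty triangles, nearly all vertices are covered by large disjoint twisted subdrawings.

**The full conjecture is not proved here**, and the bound for arbitrary drawings is not improved. What is settled is which hereditary classes admit linearly few empty triangles.

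Chapter 1 describes the conjecture and the known results. Chapter 2 proves the main theorem in two steps. The first is topological: at least two corners of any triangle are corners of empty triangles inside it. The second turns this into a restriction on the order of the edges around the vertices. Chapter 3 contains two more applications of the first step.

## Chapter 1. Introduction

### 1.1 Empty triangles

A **simple drawing** of $K_n$ represents the vertices by distinct points of the sphere. Each edge is a Jordan arc that joins its two vertices and passes through no other. Two edges have at most one common point, which is either a common endpoint or a proper crossing. A **subdrawing** is the drawing induced by a set of vertices. The **rotation** at a vertex $v$ is the clockwise cyclic order in which the edges to the other vertices leave $v$. Logarithms are to base 2.

**Definition 1.1.1.** A **triangle** is one of the two closed discs bounded by a 3-cycle of the drawing. The vertices of the cycle are its **corners**. A triangle is **empty** if its interior contains no vertex. We write $t(D)$ for the number of empty triangles of a drawing $D$, and $t(v)$ for the number of those with corner $v$.

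For $n\ge4$, a 3-cycle bounds at most one empty triangle. Clearly $\sum_v t(v)=3\,t(D)$.

**Definition 1.1.2.** A simple drawing of $K_m$ is **twisted** if its vertices can be numbered $v_1,\dots,v_m$ so that the crossing pairs of edges are exactly the pairs $v_hv_l,\ v_iv_j$ with $h<i<j<l$.

**Example 1.1.3.** Mark the points $1,\dots,m$ on both boundary lines of a horizontal strip. For $i<j$, join the lower copy of $i$ to the upper copy of $j$ by a segment. Glue the two lines together and close the cylinder to a sphere. The result is a twisted drawing. Up to a reflection, its rotation at $v_j$ is
$$v_1,\dots,v_{j-1},\ v_m,v_{m-1},\dots,v_{j+1}.\tag{1}$$
The rotations of a simple drawing of a complete graph determine which edges cross [PT06, Kyn11]. Hence every simple drawing with the rotations (1) is twisted.

### 1.2 Harborth's Conjecture

Twisted drawings of $K_n$ have exactly $2n-4$ empty triangles [Har98].

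**Conjecture 1.2.1 (Harborth's Conjecture, see [Har98, AHP+15]).** *Every simple drawing of $K_n$ with $n\geq 4$ has at least $2n-4$ empty triangles.*

**Remark 1.2.2.** The following is known.

- Every vertex is a corner of at least two empty triangles, which gives the bound $2n/3$ (Fulek and Ruiz-Vargas [FR13], Ruiz-Vargas [Rui15]).
- There are always at least $n$ empty triangles. The same paper verifies the conjecture by computer for $n\le 8$ (Aichholzer, Hackl, Pilz, Ramos, Sacristán and Vogtenhuber [AHP+15]).
- Generalized twisted drawings have exactly $2n-4$ empty triangles (García, Tejel, Vogtenhuber and Weinberger [GTVW22]).
- Straight-line drawings have $\Omega(n^2)$ empty triangles (Bárány and Füredi [BF87]). So do pseudolinear and, more generally, convex drawings (Arroyo, McQuillan, Richter and Salazar [AMRS18]).

We will use the standard fact that *a simple drawing of $K_4$ has at most one crossing*. We also need two results of García, Pilz and Tejel. A subgraph is **plane** if no two of its edges cross.

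**Theorem 1.2.3 ([GPT21]).** *In a simple drawing of $K_n$ with $n\ge3$, every inclusion-maximal plane subgraph is spanning and 2-connected.*

**Lemma 1.2.4 ([GPT21]).** *Let $C$ be a plane cycle in a simple drawing of $K_n$, and let $f_1,f_2$ be the two regions it bounds. If no diagonal of $C$ lies entirely in $f_1$, then all diagonals of $C$ lie entirely in $f_2$.*

Here a diagonal is an edge joining two non-consecutive vertices of $C$, and its endpoints are disregarded when we say that it lies in a region.

### 1.3 Which drawings have few empty triangles?

Call a drawing **$m$-twist-free** if it has no twisted subdrawing on $m$ vertices. Our main theorem finds twisted subdrawings among any vertices that lie on few empty triangles.

**Theorem 1.3.1 (Twisting Theorem).** *Let $k\ge1$ and $m\ge3$ be integers, and put*
$$N(k,m):=(km)^{2km^2}.$$
*Let $U$ be a set of at least $N(k,m)$ vertices of a simple drawing of $K_n$, such that $t(u)\le k$ for all $u\in U$. Then some $m$ vertices of $U$ induce a twisted subdrawing.*

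**Theorem 1.3.2.** *Let $D$ be an $m$-twist-free simple drawing of $K_n$, where $m\geq3$ and $n\ge4$. Then*
$$t(D)\ \ge\ \frac{n\log n}{48\,m^2\log\log n}.$$
*If $n\ge 7\,(6m)^{12m^2}$, then $t(D)\ge 2n$. In particular, $D$ then satisfies Harborth's Conjecture.*

A class of simple drawings of complete graphs is **hereditary** if it is closed under taking subdrawings.

**Corollary 1.3.3.** *A hereditary class contains arbitrarily large drawings with linearly many empty triangles if and only if it contains twisted drawings of every size. In every other hereditary class, the drawings of $K_n$ have $\Omega(n\log n/\log\log n)$ empty triangles.*

The closest earlier results are of two kinds. The bound of [AMRS18] is quadratic, but it applies to convex drawings, which are defined by a condition that excludes the twisted $K_5$ as well as a second drawing of $K_5$. Theorem 1.3.2 excludes a single twisted drawing, of arbitrary size.

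Pach, Solymosi and Tóth [PST03] proved that every large simple drawing contains a large subdrawing that is either twisted or drawn like points in convex position; see Suk and Zeng [SZ22] for better bounds. The Twisting Theorem says that the first alternative always occurs among vertices with few empty triangles. Its proof does not use their theorem.

## Chapter 2. The Twisting Theorem

In this chapter $D$ is a fixed simple drawing of $K_n$. We prove Theorem 1.3.1 in Sections 2.1 and 2.2, and we count empty triangles in Section 2.3.

**Remark 2.0.1.** The proof rests on two observations.

- If $t(v)$ is small, then most narrow angles at $v$ contain no corner of an empty triangle.
- No triangle can have two such angles.

Thus, when a triple of vertices spans narrow angles at two of its members, these angles lie on opposite sides of the 3-cycle. This is the behavior of the twisted drawing.

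### 2.1 Step 1: Two corners of every triangle

**Theorem 2.1.1 (Two Corner Theorem).** *Let $R$ be a triangle, and let $a$ and $b$ be two of its corners. Then $R$ contains an empty triangle that has $a$ or $b$ as a corner.*

Equivalently, at least two of the three corners of $R$ are corners of empty triangles contained in $R$. The third one can fail. For example, this happens when $R$ has a single interior vertex and the edge from that vertex to the third corner leaves $R$.

#### 2.1.1 Reduction to two kinds of interior vertices

Let $R$ have corners $a,b,c$, and let $v$ be a vertex in its interior. The edge $va$ is adjacent to $ab$ and to $ac$. So it either stays in $R$ or crosses $bc$ once. In the second case we say that $v$ has **type $a$**. Types $b$ and $c$ are defined in the same way. A simple drawing of $K_4$ has at most one crossing, so $v$ has at most one type.

We call $R$ **reduced** with respect to $a,b$ if every interior vertex has type $a$ or type $b$.

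**Lemma 2.1.2.** *Every triangle with corners $a,b$ contains a triangle with corners $a,b$ that is reduced with respect to them.*

*Proof.* Among the triangles with corners $a,b$ inside the given one, choose $R$ with the fewest interior vertices. Suppose that an interior vertex $v$ has neither type $a$ nor type $b$. Then $va$ and $vb$ stay in $R$. Together with $ab$ they bound a triangle inside $R$ with fewer interior vertices, a contradiction. ∎

For the rest of this section, $R$ is a reduced triangle with corners $a,b,c$. Let $Y$ be the set of its interior vertices of type $b$, and $Z$ the set of those of type $a$. The edges $ay$ with $y\in Y$ and the edges $bz$ with $z\in Z$ stay in $R$.

**Lemma 2.1.3.**

1. *For $y\in Y$ and $z\in Z$, the edges $ay$ and $bz$ do not cross.*
2. *For $y\in Y$ and $w\in Z\cup\{c\}$, the edges $yw$ and $ab$ do not cross.*

*Proof.* Let $\bar R$ be the other triangle bounded by the cycle $abc$. The edge $yb$ crosses $ac$ at a point $p$ and then runs inside $\bar R$ until it reaches $b$. The edge $za$ crosses $bc$ at a point $q$ and then runs inside $\bar R$ until it reaches $a$.

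On the boundary of $\bar R$ these points appear in the cyclic order $a,p,q,b$. So $\{p,b\}$ separates $\{q,a\}$, and the edges $yb$ and $za$ cross. This is the only crossing in the subdrawing on $\{a,b,y,z\}$. That proves the first statement, and the second one for $w\in Z$.

Finally, $yc$ does not cross $ab$, because $y$ does not have type $c$. ∎

#### 2.1.2 A plane subgraph in a reduced triangle

By Lemma 2.1.3, the graph $G_0$ with the edges
$$ab,\quad bc,\quad ca,\quad ay\ \ (y\in Y),\quad bz\ \ (z\in Z)$$
is plane. Extend it to a maximal plane subgraph $G$ of the subdrawing on $\{a,b,c\}\cup Y\cup Z$.

No edge of $G$ crosses the boundary of $R$, so $G$ lies in $R$. In particular, the neighbors of $a$ in $G$ belong to $Y\cup\{b,c\}$, and the neighbors of $b$ belong to $Z\cup\{a,c\}$.

**Lemma 2.1.4.** *The graph $G-\{a,b\}$ is connected.*

*Proof.* Suppose that it is not. By Theorem 1.2.3, the graph $G$ is 2-connected. Therefore every component of $G-\{a,b\}$ contains a neighbor of $a$, since otherwise $b$ would be a cut vertex.

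List the neighbors of $a$ in the order in which their edges pass through the angle of $R$ at $a$:
$$b,\ u_1,\ \dots,\ u_s=c.$$
There is an $i<s$ such that $u_i$ and $u_{i+1}$ lie in different components of $G-\{a,b\}$. Note that $u_i\in Y$.

Let $f$ be the face of $G$ in the angle between $au_i$ and $au_{i+1}$. As $G$ is 2-connected, $f$ is bounded by a cycle $C$. The path $C-a$ leads from $u_i$ to $u_{i+1}$, so it passes through $b$. Let $w$ be the vertex that follows $b$ on this path. Then $w\in Z\cup\{c\}$.

The four vertices $a,u_i,b,w$ are distinct and occur on $C$ in this order. Hence $ab$ and $u_iw$ are diagonals of $C$ whose endpoints alternate.

No diagonal of $C$ lies in $f$, because it could be added to $G$. By Lemma 1.2.4, both $ab$ and $u_iw$ lie in the other region bounded by $C$. So they cross, which contradicts Lemma 2.1.3. ∎

The proof ends with a count of faces. A count of this kind, for a star together with a tree, is also used by Bergold, Orthaber, Scheucher and Schröder [BOSS24] to find empty 4-cycles.

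*Proof of Theorem 2.1.1.* By Lemma 2.1.2 we may assume that $R$ is reduced. Put $h:=|Y|+|Z|$. By Lemma 2.1.4, the graph $G-\{a,b\}$ has a spanning tree $S$. This tree has $h+1$ vertices and $h$ edges, and it shares no edge with $G_0$.

The connected plane graph $H:=G_0\cup S$ has $h+3$ vertices and $2h+3$ edges. By Euler's formula it has $h+2$ faces. One of them is the complement of $R$. The other $h+1$ faces lie in $R$, and their boundary walks have total length
$$2(2h+3)-3=4h+3<4(h+1).$$
So one of these faces has a boundary walk of length 3, which is a 3-cycle.

Every vertex of $D$ in $R$ is a vertex of $H$. The closure of this face is therefore an empty triangle of $D$. Its boundary is not contained in the tree $S$, so it has $a$ or $b$ as a corner. ∎

### 2.2 Step 2: From corners to rotations

#### 2.2.1 Sectors

The edges at a vertex $v$ divide a small neighborhood of $v$ into $n-1$ **wedges**, one for each pair of consecutive edges. The angle at $v$ of a triangle with corner $v$ is a nonempty union of consecutive wedges.

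**Definition 2.2.1.** For each empty triangle with corner $v$, choose one wedge in its angle at $v$ and **mark** it. At least one wedge is marked at every vertex, by Remark 1.2.2. The marked wedges cut the rotation at $v$ into at most $t(v)$ intervals, which we call the **sectors** of $v$.

We write $x<_vy$ if $x$ and $y$ belong to the same sector of $v$ and $x$ precedes $y$ in that sector, in clockwise order.

So $<_v$ is a disjoint union of at most $t(v)$ chains. The next lemma is all that we need from Step 1.

**Lemma 2.2.2.** *For any three distinct vertices $a,b,c$, at most one of the relations*
$$b<_ac,\qquad c<_ba,\qquad a<_cb$$
*holds.*

*Proof.* Let $R$ be the triangle that lies to the right of the directed cycle $a\to b\to c\to a$. Its angle at $a$ runs clockwise from $ab$ to $ac$. Its angle at $b$ runs clockwise from $bc$ to $ba$, and its angle at $c$ runs clockwise from $ca$ to $cb$.

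If $b<_ac$, then the angle of $R$ at $a$ contains no marked wedge. Hence no empty triangle inside $R$ has corner $a$. The other two relations give the same conclusion for $b$ and for $c$. By Theorem 2.1.1, this conclusion holds for at most one corner. ∎

#### 2.2.2 Selecting the twisted subdrawing

**Lemma 2.2.3.** *Let $v_1,\dots,v_m$ be distinct vertices with the following properties.*

1. *For every $i<m$, the vertices $v_{i+1},\dots,v_m$ lie in one sector of $v_i$.*
2. *We have $v_i<_{v_l}v_j$ whenever $i<j<l$.*

*Then $v_1,\dots,v_m$ induce a twisted subdrawing. The same is true if instead $v_j<_{v_l}v_i$ whenever $i<j<l$.*

*Proof.* A reflection of the sphere reverses all relations $<_v$, so it suffices to treat the first case.

Let $i<j<l$, and apply Lemma 2.2.2 to $(a,b,c)=(v_i,v_j,v_l)$. Its third relation holds by the second property. So both $v_j<_{v_i}v_l$ and $v_l<_{v_j}v_i$ are false. Since $v_j$ and $v_l$ lie in one sector of $v_i$, we obtain $v_l<_{v_i}v_j$.

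Thus at each vertex $v_j$ we have the two chains
$$v_1<_{v_j}\dots<_{v_j}v_{j-1}\qquad\text{and}\qquad v_m<_{v_j}\dots<_{v_j}v_{j+1}.$$
If they lie in different sectors, or if one of them is empty, then the rotation of the subdrawing at $v_j$ is (1). If they lie in the same sector, then the first chain entirely precedes the second, because $v_l<_{v_j}v_i$ is false for all $i<j<l$. Again the rotation is (1). By Example 1.1.3, the subdrawing is twisted. ∎

We find such vertices by a greedy selection, as in the usual proofs of Ramsey's theorem.

*Proof of Theorem 1.3.1.* Put
$$r:=k(m-2)^2+1,\qquad q:=k^2\big((m-2)^2+1\big).$$
Then $r\le km^2$ and $q+1\le k^2m^2$, so $|U|\ge(q+1)^r$.

We construct vertices $x_1,\dots,x_r$ and sets $U=U_0\supset U_1\supset\dots\supset U_r$, with $x_i\in U_{i-1}\setminus U_i$, such that:

- (a) $U_i$ is contained in one sector of $x_i$;
- (b) the restriction of $<_u$ to $\{x_1,\dots,x_i\}$ is the same for all $u\in U_i$;
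- (c) $|U_i|\ge(q+1)^{r-i}$.

Suppose that $U_{i-1}$ has been found, where $1\le i\le r$. Choose any $x_i\in U_{i-1}$. We classify the other vertices $u\in U_{i-1}$ by two pieces of data.

The first is the sector of $x_i$ that contains $u$. There are at most $k$ possibilities.

The second is the restriction of $<_u$ to $\{x_1,\dots,x_i\}$. By (b), its restriction to $\{x_1,\dots,x_{i-1}\}$ is a fixed union of $j\le k$ chains. The new vertex can be inserted into one of these chains in $i-1+j$ ways. It can start a new chain only if $j<k$. So there are at most $i-1+k$ possibilities.

Altogether there are at most $k(r-1+k)=q$ classes. Let $U_i$ be a largest one. Then (a) and (b) hold, and
$$|U_i|\ \ge\ \frac{(q+1)^{r-i+1}-1}{q}\ \ge\ (q+1)^{r-i}.$$
This completes the construction.

By (c), we can choose a vertex $z\in U_r$. The order $<_z$ splits $x_1,\dots,x_r$ into at most $k$ chains. One of them has at least $(m-2)^2+1$ elements. By the Erdős–Szekeres theorem on monotone subsequences [ES35], there are indices $i_1<\dots<i_{m-1}$ such that $x_{i_1},\dots,x_{i_{m-1}}$ is an increasing or a decreasing sequence for $<_z$. Put
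$$v_j:=x_{i_j}\quad(j<m),\qquad v_m:=z.$$

The first property in Lemma 2.2.3 follows from (a). For the second one, let $l<m$. Both $v_l$ and $z$ belong to $U_{i_l-1}$. By (b), the orders $<_{v_l}$ and $<_z$ agree on $v_1,\dots,v_{l-1}$. Hence, for all $l\le m$, the sequence $v_1,\dots,v_{l-1}$ is monotone for $<_{v_l}$, always in the same direction. Lemma 2.2.3 now finishes the proof. ∎

### 2.3 The number of empty triangles

*Proof of Theorem 1.3.2.* Let $k\ge1$. By Theorem 1.3.1, fewer than $N(k,m)$ vertices have $t(v)\le k$. Therefore
$$t(D)\ \ge\ \frac{k+1}{3}\,\big(n-N(k,m)\big).\tag{2}$$
For $k=6$ and $n\ge7N(6,m)$, this gives $t(D)\ge2n$, which is the second statement.

For the first statement, put
$$\kappa:=\frac{\log n}{8m^2\log\log n},\qquad k:=\lfloor\kappa\rfloor.$$
We have to show that $t(D)\ge\kappa n/6$. If $k=0$, this follows from $t(D)\ge2n/3$. If $k\ge1$, then $km\le\log n$, and so
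$$N(k,m)\ \le\ (\log n)^{2\kappa m^2}\ =\ n^{1/4}\ \le\ n/2.$$
Now (2) gives $t(D)\ge(k+1)n/6\ge\kappa n/6$. ∎

*Proof of Corollary 1.3.3.* Twisted drawings of $K_n$ have $2n-4$ empty triangles. If a hereditary class contains no twisted drawing on $m$ vertices, then all its members are $m$-twist-free, and Theorem 1.3.2 applies. ∎

**Example 2.3.1.** In a twisted $K_5$, the edge $v_1v_5$ crosses all three edges of the cycle $v_2v_3v_4$. So Theorem 1.3.2 applies with $m=5$ whenever no edge crosses all three edges of a 3-cycle.

This covers the *separable* drawings of Aichholzer, Orthaber and Vogtenhuber [AOV24]. In these, every edge extends to a simple closed curve that has at most one point in common with each other edge. If an edge crossed all three edges of a 3-cycle, its closed curve would cross that cycle exactly three times, which is impossible.

The Twisting Theorem also describes the drawings that are not covered by Theorem 1.3.2. The next statement applies in particular to any large counterexample to Harborth's Conjecture.

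**Theorem 2.3.2.** *For all $A,\varepsilon>0$ there is a $\gamma>0$ such that the following holds for all sufficiently large $n$. If a simple drawing of $K_n$ has at most $An$ empty triangles, then all but at most $\varepsilon n$ of its vertices can be partitioned into sets that induce twisted subdrawings, each with at least*
$$\gamma\sqrt{\log n/\log\log n}$$
*vertices.*

*Proof.* Put $k:=\lceil6A/\varepsilon\rceil$. At most $3An/k\le\varepsilon n/2$ vertices have $t(v)>k$. Let
$$m:=\Big\lfloor\sqrt{\log n/(8k\log\log n)}\Big\rfloor.$$
For large $n$ we have $m\ge3$ and $km\le\log n$. Hence $N(k,m)\le n^{1/4}\le\varepsilon n/2$.

Apply Theorem 1.3.1 repeatedly to the vertices with $t(v)\le k$ that have not been used yet. The numbers $t(v)$ always refer to the whole drawing. Each application yields $m$ new vertices that induce a twisted subdrawing. We can continue until fewer than $N(k,m)$ such vertices remain. ∎

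## Chapter 3. Where the Empty Triangles Lie

The Two Corner Theorem produces empty triangles at prescribed vertices. We give two more consequences, both for arbitrary simple drawings.

### 3.1 Two-colored drawings

**Proposition 3.1.1.** *Color the vertices of a simple drawing of $K_n$, $n\ge3$, red and blue, using both colors. Then some empty triangle has corners of both colors. In other words, the hypergraph of empty triangles is connected.*

*Proof.* We may assume that at least two vertices are red. Choose a blue vertex $c$, and consider the subdrawing on $c$ and all red vertices. By Remark 1.2.2, it has an empty triangle $R$ with corner $c$. The other two corners $a,b$ of $R$ are red, and they are the only red vertices in $R$.

By Theorem 2.1.1, the triangle $R$ contains an empty triangle of the whole drawing with corner $a$ or $b$. Its three corners lie in $R$, so at least one of them is blue. ∎

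### 3.2 Subdrawings in convex position

Vertices $v_0,\dots,v_{m-1}$ are **in convex position** if, in the subdrawing that they induce, the rotation at each $v_i$ is $v_{i+1},v_{i+2},\dots,v_{i-1}$. Indices are taken modulo $m$. Such a set has many empty triangles at its vertices, however the other vertices are placed.

**Proposition 3.2.1.** *If $m\geq 4$ vertices $v_0,\dots,v_{m-1}$ of a simple drawing are in convex position, then*
$$\sum_{i=0}^{m-1}t(v_i)\ \ge\ m\,\big(\lfloor\log m\rfloor-1\big).$$

*Proof.* Let $d$ be a power of two with $1\le d\le m/4$. There are $\lfloor\log m\rfloor-1$ such numbers. For every $i$, let $R_{i,d}$ be the triangle to the right of the directed cycle $v_i\to v_{i+d}\to v_{i+2d}\to v_i$. By Theorem 2.1.1, it contains an empty triangle with corner $v_i$ or $v_{i+2d}$. Choose one such pair, consisting of an empty triangle and a corner.

We claim that the chosen pairs are distinct. Suppose that the corner is $v_j$. Then the angle of the empty triangle at $v_j$ is contained in one of the following clockwise angles:

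- the angle from $v_{j+d}$ to $v_{j+2d}$, if $j=i$;
- the angle from $v_{j-2d}$ to $v_{j-d}$, if $j=i+2d$.

As $d$ runs through the powers of two with $2d\le m/2$, no two of these angles share a wedge. Hence the pair determines $d$ and $i$, and there are $m(\lfloor\log m\rfloor-1)$ distinct pairs. ∎

## Bibliography

[AHP+15] O. Aichholzer, T. Hackl, A. Pilz, P. Ramos, V. Sacristán and B. Vogtenhuber. Empty triangles in good drawings of the complete graph. *Graphs and Combinatorics* 31 (2015).

[AOV24] O. Aichholzer, J. Orthaber and B. Vogtenhuber. Separable drawings: extendability and crossing-free Hamiltonian cycles. *Proc. Graph Drawing* 2024.

[AMRS18] A. Arroyo, D. McQuillan, R. B. Richter and G. Salazar. Levi's Lemma, pseudolinear drawings of $K_n$, and empty triangles. *Journal of Graph Theory* 87 (2018).

[BF87] I. Bárány and Z. Füredi. Empty simplices in Euclidean space. *Canadian Mathematical Bulletin* 30 (1987).

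[BOSS24] H. Bergold, J. Orthaber, M. Scheucher and F. Schröder. Holes in convex and simple drawings. *Proc. Graph Drawing* 2024.

[ES35] P. Erdős and G. Szekeres. A combinatorial problem in geometry. *Compositio Mathematica* 2 (1935).

[FR13] R. Fulek and A. J. Ruiz-Vargas. Topological graphs: empty triangles and disjoint matchings. *Proc. Symposium on Computational Geometry* 2013.

[GPT21] A. García, A. Pilz and J. Tejel. On plane subgraphs of complete topological drawings. *Ars Mathematica Contemporanea* 20 (2021).

[GTVW22] A. García, J. Tejel, B. Vogtenhuber and A. Weinberger. Empty triangles in generalized twisted drawings of $K_n$. *Proc. Graph Drawing* 2022.

[Har98] H. Harborth. Empty triangles in drawings of the complete graph. *Discrete Mathematics* 191 (1998).

[Kyn11] J. Kynčl. Simple realizability of complete abstract topological graphs in P. *Discrete & Computational Geometry* 45 (2011).

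[PST03] J. Pach, J. Solymosi and G. Tóth. Unavoidable configurations in complete topological graphs. *Discrete & Computational Geometry* 30 (2003).

[PT06] J. Pach and G. Tóth. How many ways can one draw a graph? *Combinatorica* 26 (2006).

[Rui15] A. J. Ruiz-Vargas. Empty triangles in complete topological graphs. *Discrete & Computational Geometry* 53 (2015).

[SZ22] A. Suk and J. Zeng. Unavoidable patterns in complete simple topological graphs. *Proc. Graph Drawing* 2022.
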